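\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dom}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\gto}{\stackrel{g}{\to}}
\newcommand{\wto}{\stackrel{w}{\to}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Sharp local and global convergence of spectra and pseudospectra}
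\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ogli proved that strong resolvent approximations of a closed operator are spectrally and pseudospectrally exact outside certain exceptional sets. We give sharp forms of both theorems. For spectra we drop the convergence of the adjoints, and we determine all limits that are compatible with a given exceptional set. For $\eps$-pseudospectra we identify the set of pollution, for every $\eps$ but at most one. Finally, we show that every closed operator sharing a core with its adjoint has a Galerkin approximation whose spectra and $\eps$-pseudospectra, for all $\eps>0$ at once, converge to the correct sets in the whole plane.
\end{abstract}

\maketitle

\section{Introduction}

Given closed linear operators $T_n$ that approximate a closed operator $T$, we ask in which parts of the complex plane
\[
\sigma(T_n)\to\sigma(T),\qquad \ov{\sigma_\eps(T_n)}\to\ov{\sigma_\eps(T)}.
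\]
Here $\sigma_\eps(T)=\{\lm:\psi_T(\lm)<\eps\}$, where $\psi_T(\lm):=\|(T-\lm)^{-1}\|^{-1}$ on $\varrho(T)$ and $\psi_T:=0$ on $\sigma(T)$. A point of the expected limit may be missed (failure of \emph{inclusion}), or the sets may accumulate elsewhere (\emph{pollution}). If neither happens, the approximation is \emph{exact}.

B\"ogli \cite{B} assumes that $T_n$ and $T_n^*$ converge in the generalised strong resolvent sense. By \cite[Theorem~2.3]{B}, spectral pollution then lies in the union of two limiting essential spectra $\Sigma$ and $\Sigma_*$, and isolated spectral points outside this union are approximated. If all $T_n$ have compact resolvent, the adjoints need not converge and $\Sigma_*$ suffices. An enclosure of $\eps$-pseudospectral pollution is given in \cite[Theorem~3.6]{B}. This leaves open which hypotheses are needed, whether the exceptional sets are really polluted, and whether a good choice of $T_n$ renders them harmless. We prove the following.

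\begin{enumerate}[1),leftmargin=*]
\item With no assumption on the adjoints or the resolvents, each component of $\C\setminus\Sigma_*$ that meets $\varrho(T)$ is of one of two types. Either the approximation is exact there, multiplicities included, or the component is filled with eigenvalues along a subsequence. A single point decides the type (Theorem~\ref{thm:spec}).
\item In terms of $Z=\sigma(T)\cup\Sigma\cup\Sigma_*$, the possible limits of $\sigma(T_n)$ are precisely the closed subsets of $Z$ that meet every bounded component of $Z$ (Theorem~\ref{thm:class}).
\item There is an exact formula for $\liminf\psi_{T_n}$. For all $\eps$ but at most one, \emph{every} point of B\"ogli's enclosure outside $\ov{\sigma_\eps(T)}$ is polluted (Theorem~\ref{thm:pseudo}). The one exception can occur.
\item If $T$ and $T^*$ have a common core, then some Galerkin approximation is exact in all of $\C$, for the spectrum and for every $\eps$-pseudospectrum (Theorem~\ref{thm:gal}). No condition is placed on the numerical range or the resolvent set, and the resolvent norm may be constant on an open set.
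\end{enumerate}

The closest earlier results are these. Limiting essential spectra originate in \cite{BBL}. Stability of multiplicities is classical under stronger modes of convergence \cite{Ch}. Formulae for the limits of resolvent norms and pseudospectra are known for sections of convolution and band-dominated operators \cite{Bo,LS}. Pokrzywa \cite{P} determined the limits of spectra of compressions of a bounded operator. B\"ogli, Marletta and Tretter \cite{BMT} showed, for unbounded operators, that Galerkin pollution lies in the essential numerical range and can be created there. Pseudospectrally exact Galerkin methods were found by Brown \cite{Br} for quasidiagonal operators, and by Pal and Yakubovich \cite{PY} for bounded $T$ such that $T$ or $T^*$ is quasitriangular. For arbitrary bounded $T$, \cite{PY} obtains matrices with convergent pseudospectra by compressing $T\oplus N$, with $N$ normal, instead of $T$. We borrow this device in the proofs of 2) and 4).

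Spectra are treated in Section~\ref{sec:spec}, pseudospectra in Section~\ref{sec:pseudo}, and the Galerkin method in Section~\ref{sec:gal}.

We use the following setting. The non-zero closed subspaces $H,H_n$ of a separable complex Hilbert space $H_0$ have orthogonal projections $P,P_n$ with $P_n\to P$ strongly. The operators $T$ in $H$ and $T_n$ in $H_n$ are closed and densely defined. For such an operator $S$ let $\nu(S):=\inf\{\|Sx\|:x\in\dom(S),\,\|x\|=1\}$. Then
\[
\psi_S(\lm)=\min\{\nu(S-\lm),\nu(S^*-\ov\lm)\},
\]
and the two numbers agree if $\lm\in\varrho(S)$ or if the space has finite dimension. We have $\psi_S\le\dist(\cdot,\sigma(S))$ and $|\psi_{S+B}-\psi_S|\le\|B\|$ for bounded $B$. In particular $\psi_S$ is $1$-Lipschitz, so pointwise asymptotic bounds on such functions by a continuous function hold locally uniformly. For sets $F_n\subset\C$, $\liminf F_n$ and $\limsup F_n$ consist of the limits and of the accumulation points, respectively, of sequences $z_n\in F_n$. We write $F_n\to F$ if both equal $F$. This implies Hausdorff convergence of $F_n\cap Y$ to $F\cap Y$ for every compact $Y$ with $\emptyset\ne F\cap Y=\ov{F\cap\operatorname{int}Y}$. We put $\dist(\cdot,\emptyset)=\infty$, and $I$ denotes an infinite subset of $\N$. For semi-Fredholm operators and sectorial forms we refer to \cite[Section~IV.5, Chapter~VI]{K}.

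\section{Local convergence of spectra}\label{sec:spec}

\subsection{Main convergence results}

\begin{definition}\label{def:g}
We write $T_n\gto T$ if for every $x\in\dom(T)$ there are $x_n\in\dom(T_n)$ with $x_n\to x$ and $T_nx_n\to Tx$.
\end{definition}

It suffices to check this on a core. It is implied by \emph{generalised strong resolvent convergence}, that is, by strong convergence $(T_n-\lm_0)^{-1}P_n\to(T-\lm_0)^{-1}P$ for some $\lm_0$: take $x_n=(T_n-\lm_0)^{-1}P_n(T-\lm_0)x$. Conversely, let $T_n\gto T$, $\lm\in\varrho(T)$ and $\liminf\psi_{T_n}(\lm)>0$. For $f\in H_0$ and $x=(T-\lm)^{-1}Pf$ we get
\begin{equation}\label{eq:gsr}
(T_n-\lm)^{-1}P_nf=x_n+(T_n-\lm)^{-1}\big(P_nf-(T_n-\lm)x_n\big)\to(T-\lm)^{-1}Pf.
\end{equation}

\begin{definition}[\cite{B}]
The \emph{limiting essential spectrum} $\Sigma$ is the set of $\lm\in\C$ for which there are unit vectors $x_n\in\dom(T_n)$, $n\in I$, with $x_n\wto0$ and $(T_n-\lm)x_n\to0$. The set $\Sigma_*$ is defined in the same way with $T_n^*-\ov\lm$ in place of $T_n-\lm$.
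\end{definition}

Both sets are closed.

\begin{theorem}\label{thm:spec}
Assume only that $T_n\gto T$.
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item For each component $\Omega$ of $\C\setminus\Sigma_*$ that meets $\varrho(T)$, exactly one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item On $\Omega\cap\varrho(T)$ we have $\liminf\psi_{T_n}>0$, so there is no pollution in $\Omega$. Every $\lm\in\Omega\cap\sigma(T)$ is an isolated eigenvalue of finite algebraic multiplicity $m$. For each sufficiently small disc around $\lm$ and all large $n$, the spectrum of $T_n$ in the disc consists of eigenvalues of total algebraic multiplicity $m$.
\item There is an infinite set $I$ such that every compact subset of $\Omega$ lies in $\sigma_p(T_n)$ for all large $n\in I$. In particular, all of $\Omega\cap\varrho(T)$ is polluted.
\end{enumerate}
\item Each of the following implies {\rm(a)}: some point of $\Omega$ is an eigenvalue of only finitely many $T_n$; every $\sigma_p(T_n)$ has empty interior; $T_n^*\gto T^*$ and $\Omega\cap\varrho(T)\not\subset\Sigma$.
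\item If $\lm\notin\Sigma_*$ and $\dim\ker(T-\lm)>\dim\ker(T^*-\ov\lm)$, then $\lm\in\sigma_p(T_n)$ for all large $n$.
\item Let $U$ be a bounded open set that meets $\sigma(T)$. If $\partial U$ lies in $\varrho(T)$ and in the union of the components of type {\rm(a)}, then $U$ meets $\sigma(T_n)$ for all large $n$.
\end{enumerate}
\end{theorem}

Claims i), ii) and iv) contain \cite[Theorem~2.3]{B}. If also $T_n^*\gto T^*$, then iii) applies to the adjoints as well. Hence every $\lm\in\sigma(T)\setminus(\Sigma\cup\Sigma_*)$ is approximated, unless it is an interior point of $\sigma(T)$ at which the two kernels have equal dimension. At such points inclusion can fail even under norm convergence \cite[Example~IV.3.8]{K}.

The next theorem says exactly what the exceptional set tells us about the limit of the spectra.

\begin{theorem}\label{thm:class}
Let $H=H_0$ have infinite dimension and let $Z,F\subset\C$ be closed. The following are equivalent.
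\begin{enumerate}[label=\rm(\arabic*),leftmargin=*]
\item There is a sequence with $T_n\gto T$, $T_n^*\gto T^*$, $\sigma(T)\cup\Sigma\cup\Sigma_*=Z$ and $\sigma(T_n)\to F$.
\item $\sigma(T)\cup F\subset Z$, and $F$ meets every bounded component of $Z$.
\end{enumerate}
In {\rm(1)} one can arrange that $\dim H_n<\infty$ and $\psi_{T_n}\to\min\{\psi_T,\dist(\cdot,Z)\}$.
\end{theorem}

If $Z\neq\C$, these sequences satisfy the hypotheses of \cite{B}, by \eqref{eq:gsr}.

\subsection{Properties of the approximating sequence}

\begin{lemma}\label{lem:basic}
Let $T_n\gto T$.
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item We have $\limsup\nu(T_n-\lm)\le\nu(T-\lm)$. If $y_n\wto y$ and $T_n^*y_n\wto z$ along $I$, then $y\in\dom(T^*)$ and $T^*y=z$.
\item For $\lm\notin\Sigma_*$ there are $c>0$ and an orthogonal projection $Q$ of finite rank such that, for all large $n$,
\begin{equation}\label{eq:est}
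\|(T_n^*-\ov\lm)y\|+\|Qy\|\ge c\|y\|,\qquad y\in\dom(T_n^*).
\end{equation}
In particular $T_n-z$ is semi-Fredholm for $|z-\lm|<c$. If $\ker(T^*-\ov\lm)$ has finite dimension, $Q$ can be taken to be the projection onto it.
\item If $\lm\notin\Sigma_*$ and $\ind(T_n-\lm)\le0$ for infinitely many $n$, then $T-\lm$ is semi-Fredholm and $\dim\ker(T-\lm)\le\dim\ker(T^*-\ov\lm)$.
\item If also $T_n^*\gto T^*$, then $\{\liminf\psi_{T_n}=0\}=\sigma(T)\cup\Sigma\cup\Sigma_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The first claim is immediate. For the second, note that $y,z\in H$ since $P_n\to P$. With $x,x_n$ as in Definition~\ref{def:g},
$\langle Tx,y\rangle=\lim\langle T_nx_n,y_n\rangle=\lim\langle x_n,T_n^*y_n\rangle=\langle x,z\rangle$.

ii) Let $Q_k$ be finite rank projections increasing to the identity. If \eqref{eq:est} fails for all $c$ and $Q$, there are $n_k\to\infty$ and unit vectors $y_k$ with $(T_{n_k}^*-\ov\lm)y_k\to0$ and $Q_ky_k\to0$. Then $y_k\wto0$, so $\lm\in\Sigma_*$. For the last claim use the fixed projection $Q$ in place of $Q_k$. By i), every weak limit point of $(y_k)$ lies in $\ker(T^*-\ov\lm)\cap\ker Q=\{0\}$, and we reach the same contradiction.

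iii) Let $m(S)$ be the rank of the spectral projection of $|S|$ for $[0,c)$. It is the supremum of the dimensions of subspaces of $\dom(S)$ on which $\|Sx\|<c\|x\|$ for $x\ne0$. By \eqref{eq:est}, $m(T_n^*-\ov\lm)\le\rank Q$. Off their kernels $|S|$ and $|S^*|$ are unitarily equivalent, so $m(T_n-\lm)\le\rank Q$ whenever the index is at most $0$. Applying Definition~\ref{def:g} to a basis of a finite-dimensional subspace gives
\[
m(T-\lm)\le\liminf m(T_n-\lm)\le\rank Q.
\]
Thus $T-\lm$ has closed range and a kernel of dimension at most $\rank Q$. Now use the last claim of ii).

iv) The inclusion ``$\supset$'' follows from i) and the definitions. For ``$\subset$'' apply ii), with $Q=0$, to both sequences.
\end{proof}

\begin{lemma}\label{lem:max}
Let $U$ be bounded and open with $\liminf\psi_{T_n}>0$ on $\partial U$. If $\psi_{T_n}(\lm)\to0$ along $I$ for some $\lm\in U$, then $U$ meets $\sigma(T_n)$ for all large $n\in I$.
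\end{lemma}

\begin{proof}
There is $c>0$ with $\psi_{T_n}\ge c$ on $\partial U$ for large $n$. If $U\subset\varrho(T_n)$, the maximum principle for the resolvent gives $\psi_{T_n}(\lm)\ge c$.
\end{proof}

We need two known tools. First, suppose that the orthogonal projections onto the graphs of closed operators $A_k$ converge in norm to that of $A$. This holds, for instance, if the resolvents converge in norm at one point. Then \cite[Theorem~IV.2.23]{K} gives
\begin{equation}\label{eq:gap}
\liminf\psi_{A_k+B}\ge\psi_{A+B}\qquad\text{for every bounded }B.
\end{equation}
An example is the \emph{truncation} $S^{[k]}:=\Theta\min\{|S|,k\}$ of a closed, densely defined operator with polar decomposition $S=\Theta|S|$. Indeed, the entries of the graph projection of $S$ are $(1+|S|^2)^{-1}$, $\Theta|S|(1+|S|^2)^{-1}$, the adjoint of the latter, and $\Theta|S|^2(1+|S|^2)^{-1}\Theta^*$. Truncation changes each of them by at most $1/k$. Moreover, $S^{[k]}\to S$ pointwise on $\dom(S)$, and likewise for the adjoints.

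The second tool consists of special cases of two theorems of Apostol, Foia\c s and Voiculescu; see also \cite[Chapters~5 and~6]{H}.

\begin{theorem}[\cite{AFV1,AFV2}]\label{thm:AFV}
Let $B$ be a bounded operator in a separable Hilbert space of infinite dimension.
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item If $\sigma(B)$ is connected and contains $0$, and $B-z$ is not semi-Fredholm for any $z\in\sigma(B)$, then $B$ is a norm limit of nilpotent operators.
\item If $\ind(B-z)\ge0$ whenever $B-z$ is semi-Fredholm, then $B$ is quasitriangular. That is, for each $\delta>0$, every finite-dimensional subspace lies in a finite-dimensional subspace $M$ with $\dist(Bx,M)\le\delta\|x\|$ for all $x\in M$.
\end{enumerate}
\end{theorem}

\subsection{Proofs of the spectral convergence results and example}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
i) Fix $\lm_1\in\Omega\cap\varrho(T)$. By \eqref{eq:est} with $Q=0$, the operator $T_n-\lm_1$ is surjective for large $n$, so its index $i_n$ is non-negative. Every compact subset of $\Omega$ lies in a compact connected set $Y\subset\Omega$ containing $\lm_1$. By Lemma~\ref{lem:basic}~ii) and compactness, for large $n$ the operator $T_n-z$ is semi-Fredholm for all $z\in Y$, and so has index $i_n$. If $i_n>0$ infinitely often, (b) follows. Since (a) and (b) exclude each other, it remains to prove (a) when $i_n=0$ for large $n$.

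For $z\in\Omega\cap\varrho(T)$, estimate \eqref{eq:est} with $Q=0$ and the vanishing of the index give $\liminf\psi_{T_n}(z)>0$. By Lemma~\ref{lem:basic}~iii), $T-z$ is semi-Fredholm for all $z\in\Omega$, and it is invertible at $\lm_1$. Hence $\Omega\cap\sigma(T)$ consists of isolated eigenvalues of finite algebraic multiplicity \cite[Theorems~IV.5.28 and~IV.5.31]{K}.

Let $\lm$ be one of them and take $c,Q$ from \eqref{eq:est}. Let $\Gamma$ be a circle of radius $r<c$ around $\lm$ whose closed disc lies in $\Omega$ and contains no other point of $\sigma(T)$. For large $n$ the resolvents of $T_n$ are bounded on $\Gamma$ by some constant $b$. The operators
\[
E_{n,k}:=-\frac1{2\pi\mathrm i}\int_\Gamma(z-\lm)^k(T_n-z)^{-1}P_n\,\mathrm dz,\qquad k\ge0,
\]
satisfy $\|E_{n,k}\|\le br^{k+1}$ and $E_{n,k+1}^*=(T_n^*-\ov\lm)E_{n,k}^*$. By \eqref{eq:gsr} they converge strongly as $n\to\infty$. In particular, the Riesz projections $E_n:=E_{n,0}$ converge to the Riesz projection $E$ of $T$, so $\rank E_n\ge\rank E$ for large $n$.

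Suppose that $\rank E_n>\rank E$ for $n\in I$. Choose unit vectors $y_n\in\ran E_n^*$ orthogonal to $\ran E$. Then $\langle y_n,f\rangle=\langle y_n,(E_n-E)f\rangle\to0$ for every $f$, so $y_n\wto0$. By strong convergence, $E_{n,k}^*y_n\wto0$ for each $k$. Thus $QE_{n,k}^*y_n\to0$, and \eqref{eq:est} yields inductively
\[
c^k\le\liminf_{n\in I}\|E_{n,k}^*y_n\|\le br^{k+1},\qquad k\ge0.
\]
This contradicts $r<c$, and (a) is proved.

ii) Each condition excludes (b); for the third use Lemma~\ref{lem:basic}~iv).

iii) By Lemma~\ref{lem:basic}~iii), $\ind(T_n-\lm)>0$ for all large $n$.

iv) The compact set $U\cap\sigma(T)$ has a boundary point $\lm$. This is a boundary point of $\sigma(T)$, so $\nu(T-\lm)=0$. Apply Lemma~\ref{lem:basic}~i) and Lemma~\ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(1)$\Rightarrow$(2). By Lemma~\ref{lem:basic}~iv), $Z=\{\liminf\psi_{T_n}=0\}\supset F$. A bounded component of the closed set $Z$ has arbitrarily small open neighbourhoods $U$ with $\partial U\cap Z=\emptyset$. By Lemma~\ref{lem:max}, $F$ meets each $\ov U$, and hence it meets the component.

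(2)$\Rightarrow$(1). Let $(u_j)$ and $(v_j)$ be dense in $\dom(T)$ and $\dom(T^*)$ for the graph norms. Fix $n$ and put
\[
G:=\operatorname{span}\{u_j,Tu_j,v_j,T^*v_j:j\le n\},\quad Y':=\{z:\dist(z,Z)\le\tfrac1n\text{ or }|z|\ge n\}.
\]
The closure of $\C\setminus Y'$ is a compact subset of $\varrho(T)$. By \eqref{eq:gap}, for large $k$ the bounded operator $S=T^{[k]}$ satisfies $\sigma(S)\subset Y'$ and
\[
\psi_S(z)\ge\psi_T(z)-\tfrac1n\quad(|z|\le n),\qquad \|(S-T)u_j\|+\|(S^*-T^*)v_j\|\le\tfrac1n\quad(j\le n).
\]
Let $Y:=Y'\cap\{|z|\le n+\|S\|\}$. One component of $Y$ contains the point $\mu_0:=n$. Every other one is a component of $Y'$ inside $\{|z|<n\}$. It therefore contains a disc of radius $1/n$ centred in $Z$, as well as the component of $Z$ through the centre. So there are finitely many other components, and we can choose points $\mu_1,\dots,\mu_p\in F$, one in each.

Let $N$ be a diagonal operator in $\ell^2$ whose entries are dense in $Y$, each repeated infinitely often. Then $\sigma(S\oplus N)=Y$, and $S\oplus N-z$ is not semi-Fredholm for any $z\in Y$. Split $S\oplus N$ by the Riesz projections of the components of $Y$, and apply Theorem~\ref{thm:AFV}~i) to each part minus $\mu_j$. We obtain an operator $A$ with $\|A-S\oplus N\|\le1/n$ that is annihilated by a polynomial with zeros among $\mu_0,\dots,\mu_p$. Hence every finite set of vectors lies in a finite-dimensional $A$-invariant subspace $M$. Choose $M$ to contain $G$, as well as eigenvectors of $N$ whose eigenvalues form a $1/n$-net of $Y$.

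Let $D$ be the diagonal matrix of the first $n$ terms of a fixed dense sequence in $F$ (absent if $F=\emptyset$). Transfer $A|_M\oplus D$ to a subspace $H_n\subset H$ by an isometry that fixes $G$, and call the result $T_n$. For $j\le n$ both $\|T_nu_j-Tu_j\|$ and $\|T_n^*v_j-T^*v_j\|$ are at most $2/n$. So $T_n\gto T$ and $T_n^*\gto T^*$. Since $\sigma(D)\subset\sigma(T_n)\subset F\cup\{n\}$, we have $\sigma(T_n)\to F$. Finally, $\psi_{T_n}\le2/n$ on $Y$, and $\psi_{A|_M}\ge\psi_A$ gives
\[
\psi_{T_n}(z)\ge\min\{\psi_T(z),\dist(z,Z),n-|z|\}-\tfrac2n,\qquad|z|\le n.
\]
With Lemma~\ref{lem:basic}~i) we conclude that $\psi_{T_n}\to\min\{\psi_T,\dist(\cdot,Z)\}$. Lemma~\ref{lem:basic}~iv) now identifies $Z$.
\end{proof}

\begin{example}
Alternative (b) occurs, even outside $\Sigma\cup\Sigma_*$. In $\ell^2(\N)$ let $T=0$, and let $T_ne_j=0$ for $j\le n$, $T_ne_{n+1}=e_1$ and $T_ne_{j+1}=e_j$ for $j>n$. Then $T_n\to0$ strongly. Let $0<|\lm|<1$. We have $\nu(T_n^*-\ov\lm)\ge\min\{|\lm|,1-|\lm|\}$, so $\lm\notin\Sigma_*$. The operator $T_n-\lm$ obeys the same lower bound orthogonally to its kernel, which is spanned by $e_1+\lm e_{n+1}+\lm^2e_{n+2}+\dots$. Hence $\lm\notin\Sigma$, although $\lm\in\sigma_p(T_n)$ for all $n$.
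\end{example}

\section{Local convergence of pseudospectra}\label{sec:pseudo}

\subsection{Main convergence result}

\begin{definition}
Let $\nu_{\rm e}(\lm)\in[0,\infty]$ be the infimum of $\liminf_{n\in I}\|(T_n-\lm)x_n\|$ over all $I$ and all unit vectors $x_n\in\dom(T_n)$ with $x_n\wto0$. Define $\nu_{\rm e}^*(\lm)$ in the same way with $T_n^*-\ov\lm$, and put $\gamma:=\min\{\nu_{\rm e},\nu_{\rm e}^*\}$.
\end{definition}

Finite infima are attained, by a diagonal argument. Thus $\{\gamma=0\}=\Sigma\cup\Sigma_*$.

\begin{theorem}\label{thm:pseudo}
Let $T_n\gto T$ and $T_n^*\gto T^*$.
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item We have $\limsup\psi_{T_n}\le\psi_T$ and $\psi_-:=\liminf\psi_{T_n}=\min\{\psi_T,\gamma\}$.
\item For every $\eps>0$ we have $\ov{\sigma_\eps(T)}\subset\liminf\ov{\sigma_\eps(T_n)}$ and
\begin{equation}\label{eq:ls}
\limsup\ov{\sigma_\eps(T_n)}\subset\ov{\sigma_\eps(T)}\cup\{\gamma\le\eps\}.
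\end{equation}
\item Equality holds in \eqref{eq:ls} for every $\eps>0$ with at most one exception. More precisely, if $\lm$ belongs only to the right-hand side, then $\eps=\max_\C\psi_-$ and $\psi_-=\eps$ near $\lm$.
\end{enumerate}
\end{theorem}

So, for every other $\eps$, the approximation is $\eps$-pseudospectrally exact in a set $Y$ \emph{if and only if} $Y\cap\{\gamma\le\eps\}\subset\ov{\sigma_\eps(T)}$. Remark~\ref{rem:E} compares this with the enclosure in \cite{B}.

\subsection{Local maxima of the resolvent norm}

The following is a version for sequences of \cite[Theorem~3.2]{BS}, whose idea goes back to \cite{GV}.

\begin{lemma}\label{lem:plateau}
Let $S_n$ be closed operators with $\psi_{S_n}\ge\eps>0$ on a closed disc of radius $r$ around $\lm$. Let $x_n$ be unit vectors with $\|(S_n-\lm)x_n\|\to\eps$. Then $\limsup\psi_{S_n}\le\eps$ on all of $\C$. If $S_n$ does not depend on $n$, then $x_n\wto0$.
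\end{lemma}

\begin{proof}
Put $R_n=(S_n-\lm)^{-1}$ and $y_n=(S_n-\lm)x_n$. For $|z|\le r$ we have $(S_n-\lm-z)^{-1}y_n=\sum_{k\ge0}z^kR_n^kx_n$. Parseval's identity on $|z|=r$ gives
\[
1+r^2\|R_nx_n\|^2\le\eps^{-2}\|y_n\|^2\to1,
\]
so $R_nx_n\to0$. For $\mu\in\C$ the vectors $v_n=x_n+(\mu-\lm)R_nx_n$ satisfy $\|v_n\|\to1$ and $(S_n-\mu)v_n=y_n-(\mu-\lm)^2R_nx_n$. This proves the first claim. The second follows because the resolvent is bounded and injective.
\end{proof}

\subsection{Proof of the pseudospectral convergence result and examples}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
i) The first claim is Lemma~\ref{lem:basic}~i) for both sequences. The second follows from
\begin{equation}\label{eq:nu}
m:=\liminf\nu(T_n-\lm)=\min\{\nu(T-\lm),\nu_{\rm e}(\lm)\}
\end{equation}
and its analogue for the adjoints. In \eqref{eq:nu} the inequality ``$\le$'' is clear. For the converse, choose along a subsequence unit vectors $x_n$ with $\|(T_n-\lm)x_n\|\to m$ such that $x_n$ and $T_nx_n$ converge weakly. By Lemma~\ref{lem:basic}~i) for the adjoints, the limits are $x$ and $Tx$ for some $x\in\dom(T)$. Take $u_n\to x$ with $T_nu_n\to Tx$, and put $v_n=x_n-u_n$. Both $v_n$ and $(T_n-\lm)v_n$ tend weakly to $0$, so
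\[
\|v_n\|^2\to1-\|x\|^2,\qquad\|(T_n-\lm)v_n\|^2\to m^2-\|(T-\lm)x\|^2.
\]
If $\|x\|=1$, then $m\ge\nu(T-\lm)$. Otherwise
$m^2\ge\nu(T-\lm)^2\|x\|^2+\nu_{\rm e}(\lm)^2(1-\|x\|^2)$. This proves \eqref{eq:nu}.

ii) The first inclusion follows from i), since lower limits of sets are closed. If $\lm$ lies in the left-hand side of \eqref{eq:ls}, then $\psi_-(\lm)\le\eps$. By i) we need only consider the case $\psi_T(\lm)=\eps$ and $\lm\notin\ov{\sigma_\eps(T)}$. Then $\psi_T\ge\eps$ near $\lm$. By Lemma~\ref{lem:plateau} there are unit vectors $x_k\wto0$ with $\|(T-\lm)x_k\|\to\eps$. Definition~\ref{def:g} and a diagonal argument give $\nu_{\rm e}(\lm)\le\eps$. In the same way $\nu_{\rm e}^*(\lm)\le\eps$.

iii) Such a point $\lm$ has $\gamma(\lm)\le\eps$, and $\psi_{T_n}\ge\eps$ on a fixed disc around $\lm$ for all large $n$. By i), $\psi_{T_n}(\lm)\to\eps$ along a subsequence. Lemma~\ref{lem:plateau} gives $\psi_-\le\eps$ on $\C$, while $\psi_-\ge\eps$ on the disc.
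\end{proof}

\begin{rem}\label{rem:E}
The general enclosure in \cite[Theorem~3.6]{B} consists of $\Sigma\cup\Sigma_*$ and of those $\lm$ for which some $\delta\in(0,\eps]$ is a limit both of $\|(T_n-\lm)x_n\|$ and of $\|(T_n^*-\ov\lm)y_n\|$, for weakly null subsequences of unit vectors. It is contained in $\{\gamma\le\eps\}$, and the two sets agree outside $\ov{\sigma_\eps(T)}$. Indeed, let $\lm\notin\ov{\sigma_\eps(T)}$ and $0<\gamma(\lm)\le\eps$. Then $\lm\in\varrho(T_n)$ for large $n$, so \eqref{eq:nu} and its analogue give $\min\{\psi_T,\nu_{\rm e}\}=\min\{\psi_T,\nu_{\rm e}^*\}$ at $\lm$. Hence $\nu_{\rm e}(\lm)=\nu_{\rm e}^*(\lm)$; if $\psi_T(\lm)=\eps$, use in addition the proof of ii).
\end{rem}

\begin{example}
The exceptional value of $\eps$ cannot be avoided. With blocks of the kind used in \cite{S}, let $T=\diag(1,2,\dots)$ in $\ell^2(\N)$ and, on the first $n+2$ coordinates,
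\[
T_n^\pm=\diag(1,\dots,n)\oplus B_n^\pm,\qquad B_n^\pm=\begin{pmatrix}0&1\pm1/n\\ n^2&0\end{pmatrix}.
\]
Inverting the block gives $\psi_{B_n^\pm}=1\pm1/n+O(n^{-2})$ locally uniformly. Therefore $\ov{\sigma_1(T_n^+)}\to\ov{\sigma_1(T)}$, while $\ov{\sigma_1(T_n^-)}\to\C$. Both sequences have the same $\gamma$, because $\|T_n^+-T_n^-\|\to0$.
\end{example}

\begin{example}
Here the convergence of the adjoints cannot be dropped. For $T_n=\langle\cdot,e_n\rangle e_1$ and $T=0$ in $\ell^2(\N)$ we have $\gamma(\lm)=\psi_T(\lm)=|\lm|$. However, $\psi_{T_n}(\lm)=\frac12\big(\sqrt{1+4|\lm|^2}-1\big)$ for $n\ge2$, so \eqref{eq:ls} fails for every $\eps$.
\end{example}

\section{Application to the Galerkin method}\label{sec:gal}

\subsection{Main convergence result}

In this section $H=H_0$ has infinite dimension, and $\dom\subset\dom(T)\cap\dom(T^*)$ is a core for both $T$ and $T^*$. Such a core exists, for example, if $\dom(T)=\dom(T^*)$. A \emph{Galerkin sequence} is an increasing sequence of finite-dimensional subspaces $H_n\subset\dom$ whose union is again a core for both operators. The compressions $T_n:=P_nT|_{H_n}$ satisfy $T_n\gto T$ and $T_n^*\gto T^*$. The \emph{essential numerical range} $W_e(T)$ is the closed set of limits of $\langle Tx_k,x_k\rangle$ over unit vectors $x_k\in\dom(T)$ with $x_k\wto0$ \cite{BMT}. The $x_k$ may be taken in $\dom$.

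\begin{theorem}\label{thm:gal}
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item For every Galerkin sequence,
\[
\liminf\psi_{T_n}\ge\min\{\psi_T,\dist(\cdot,W_e(T))\},\qquad\sigma(T)\setminus W_e(T)\subset\liminf\sigma(T_n).
\]
\item For every closed set $X\subset W_e(T)$ there is a Galerkin sequence such that
\begin{gather*}
\psi_{T_n}\to\min\{\psi_T,\dist(\cdot,X)\},\qquad\sigma(T_n)\to\sigma(T)\cup X,\\
\ov{\sigma_\eps(T_n)}\to\ov{\sigma_\eps(T)}\cup\{\dist(\cdot,X)\le\eps\}\quad\text{for every }\eps>0.
\end{gather*}
In particular, for $X=\emptyset$ the approximation is spectrally exact and $\eps$-pseudospectrally exact, in all of $\C$ and for all $\eps>0$.
\end{enumerate}
\end{theorem}

Claim i) is close to results in \cite{BMT}, and the case $X=W_e(T)$ of ii) shows that its lower bound is attained. The main point is the case $X=\emptyset$.

\begin{rem}
The common core cannot be dispensed with. For $T=\mathrm d/\mathrm dx$ in $L^2(0,\infty)$ with $f(0)=0$ (cf.\ \cite[Example~3.4]{B}), all compressions to finite-dimensional subspaces of $\dom(T)$ are skew-Hermitian, while $\sigma(T)$ is a half-plane. Theorem~\ref{thm:gal} is an existence result and gives no algorithm. We do not know whether one can also achieve $\dim H_n=n$.
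\end{rem}

\subsection{Modification of Galerkin subspaces}

For a sesquilinear form $a$ on $\dom$ write $a[x]=a[x,x]$. For a finite-dimensional $M\subset\dom$ let $a_M$ be the operator in $M$ with $\langle a_Mx,y\rangle=a[x,y]$. Let $t[x,y]=\langle Tx,y\rangle$, and let $W$ be the closure of the convex set $\{t[x]:x\in\dom,\,\|x\|=1\}$. Since $\dom$ is a common core,
\begin{equation}\label{eq:W}
\psi_T\ge\dist(\cdot,W).
\end{equation}
The set
\[
C:=\{\lim t[y_k]:y_k\in\dom,\ y_k\to0\}
\]
is the recession cone of $W$. It is a closed convex cone and consists of all $c$ with $W+c\subset W$ \cite[Section~8]{R}.

Let $L\subset\dom$ have finite dimension. We call a form $d$ on $\dom$ \emph{$L$-admissible} if, on each finite-dimensional $M$ with $L\subset M\subset\dom$, it is a finite sum
\begin{equation}\label{eq:adm}
d[x,y]=\sum_jc_j\,\ell_j(x)\ov{\ell_j(y)},
\end{equation}
with $c_j\in C$ and linear functionals $\ell_j$ vanishing on $L$. Suppose that $d[x,y]=0$ whenever $x\in L$ or $y\in L$. Diagonalising real and imaginary parts shows that $d$ is $L$-admissible in each of the following cases: $1\in C$ and $d\ge0$; $\R\subset C$ and $d$ is Hermitian; $C=\C$.

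Claim i) of the next lemma is the usual way of creating pollution \cite{D,P,BMT}. Claim ii) is what allows us to remove it for unbounded operators.

\begin{lemma}\label{lem:mod}
Let $L\subset M\subset\dom$ have finite dimension and let $\eta>0$.
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item For $\lm\in W_e(T)$ there is a unit vector $x\in\dom\cap M^\perp$ with $|t[x]-\lm|<\eta$ and $t_{M\oplus\C x}=t_M\oplus t[x]$.
\item If $d$ is $L$-admissible, there is a finite-dimensional $M'$ with $L\subset M'\subset\dom$ and $|\psi_{t_{M'}}-\psi_{(t+d)_M}|\le\eta$ on $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\subset H$ have finite dimension. As $\dom$ is dense, there is a bounded projection $\Pi$ of finite rank with kernel $G^\perp$ and range in $\dom$. Both $T\Pi$ and $T^*\Pi$ are bounded, and
\begin{equation}\label{eq:Pi}
|t[x-\Pi x]-t[x]|\le c_G\|\Pi x\|\,\|x\|,\qquad x\in\dom.
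\end{equation}
Hence the sequences defining points of $W_e(T)$ or of $C$ can be chosen in $\dom\cap G^\perp$. Taking $G=M+TM+T^*M$ proves i).

For ii), write $d$ as in \eqref{eq:adm} and let $\delta>0$. Choose successively $y_j\in\dom$ with $\|y_j\|<\delta$ and $|t[y_j]-c_j|<\delta$, orthogonal to $G$ and to all $y_i,Ty_i,T^*y_i$ with $i<j$. The map $Jx:=x+\sum_j\ell_j(x)y_j$ on $M$ fixes $L$, and
\[
t[Jx,Jy]=t[x,y]+\sum_jt[y_j]\,\ell_j(x)\ov{\ell_j(y)}.
\]
As $\delta\to0$, this form tends to $t+d$ and $J^*J$ tends to the identity. So, under the unitary $J(J^*J)^{-1/2}:M\to JM$, the operator $t_{JM}$ corresponds to an operator tending to $(t+d)_M$. Take $M'=JM$ with $\delta$ small.
\end{proof}

\subsection{Subspaces without pollution}

We begin with sectorial forms.

\begin{prop}\label{prop:sect}
Let $a$ be a closed sectorial form with core $\dom$ and associated operator $A$, and let $L\subset\dom$ have finite dimension. Then there are finite-dimensional $M_k$ with $L\subset M_k\subset\dom$ and $\liminf\psi_{a_{M_k}}\ge\psi_A$.
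\end{prop}

\begin{proof}
After a shift, the form domain $V$ is a separable Hilbert space with
\[
\|x\|_V^2:=\re a[x]\ge\|x\|^2,\qquad|a[x,y]|\le\kappa\|x\|_V\|y\|_V.
\]
The operator $R:=A^{-1}|_V$ is bounded in $V$, and $a[Rx,y]=\langle x,y\rangle$. Let $Z$ be the closed set of $\lm$ for which $1-\lm R$ is not Fredholm of index $0$ in $V$. For $\lm\in\varrho(A)$ this operator has the inverse $1+\lm(A-\lm)^{-1}$, so $Z\subset\sigma(A)$.

\emph{Step 1.} Let $\lm\in Z$, $\eta>0$, and let $G\subset\dom$ have finite dimension. We claim that there is $x\in\dom$ with $\|x\|=1$, $|a[x]-\lm|<\eta$ and
\begin{equation}\label{eq:orth}
\langle x,g\rangle=a[x,g]=a[g,x]=0,\qquad g\in G.
\end{equation}
The conditions \eqref{eq:orth} define a closed subspace $V_0\subset V$ of finite codimension, in which $\dom\cap V_0$ is dense. If the claim fails, then $|(a-\lm)[x]|\ge\eta\|x\|^2$ on $V_0$, and therefore
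\[
\|x\|_V^2\le|a[x]|\le(1+|\lm|/\eta)\,|(a-\lm)[x]|,\qquad x\in V_0.
\]
Write $a[x,y]=\langle\mathcal Ax,y\rangle_V$ with $\mathcal A$ invertible. The form $a-\lm$ is represented by $\mathcal A(1-\lm R)$, whose compression to $V_0$ is invertible by the Lax--Milgram lemma. So $1-\lm R$ is Fredholm of index $0$, a contradiction.

\emph{Step 2.} Let $N=\diag(\lm_j)$ in $\ell^2$, with entries dense in $Z$ and each repeated infinitely often. Omit $N$ if $Z=\emptyset$. Let $\hat a,\hat V,\hat R$ belong to $\hat A:=A\oplus N$ in $H\oplus\ell^2$. Since $Z\subset\sigma(A)$, the form $\hat a$ is closed and sectorial with $\re\hat a[x]\ge\|x\|^2$, and $\psi_{\hat A}=\psi_A$. Let $\hat\kappa$ be its bound in $\hat V$. The space $\hat\dom:=\dom\oplus\operatorname{span}\{e_j\}$ is a core.

Let $\mu\neq0$. If $1/\mu\in Z$, then $\hat R-\mu$ is not semi-Fredholm, because $N^{-1}-\mu$ is not. If $1/\mu\notin Z$, it is Fredholm of index $0$. Finally, $\hat R$ itself has dense range in $\hat V$. So Theorem~\ref{thm:AFV}~ii) applies to $\hat R$ in $\hat V$. It gives finite-dimensional subspaces $\hat M_k\supset L$ with
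\begin{equation}\label{eq:qt}
\dist_{\hat V}(\hat Rh,\hat M_k)\le\|h\|_{\hat V}/k,\qquad h\in\hat M_k.
\end{equation}
By starting from a smaller constant and slightly moving a basis of a complement of $L$, we may assume that $\hat M_k\subset\hat\dom$.

\emph{Step 3.} We show that $A_k:=\hat a_{\hat M_k}$ satisfies $\liminf\psi_{A_k}\ge\psi_A$. Suppose that $x_k\in\hat M_k$ are unit vectors with $\|(A_k-\lm)x_k\|\le c$ along a subsequence. Put $b=c+|\lm|$ and
\[
u_k:=k(A_k+k)^{-1}x_k,\qquad h_k:=A_ku_k=k(A_k+k)^{-1}A_kx_k.
\]
As $A_k$ is accretive, $\|(A_k-\lm)u_k\|\le c$ and $\|h_k\|\le b$. Hence $\|x_k-u_k\|=\|h_k\|/k\to0$. Taking real parts in $\hat a[h_k]+k\|h_k\|^2=k\langle A_kx_k,h_k\rangle$ gives $\|h_k\|_{\hat V}\le b\sqrt k$.

Let $w_k:=\hat Rh_k$. Then $\hat a[w_k-u_k,y]=0$ for all $y\in\hat M_k$. C\'ea's estimate and \eqref{eq:qt} give
\[
\|w_k-u_k\|\le\|w_k-u_k\|_{\hat V}\le\hat\kappa\dist_{\hat V}(w_k,\hat M_k)\le\hat\kappa b/\sqrt k.
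\]
So $\|w_k\|\to1$, and $(\hat A-\lm)w_k=(A_k-\lm)u_k+\lm(u_k-w_k)$ has norm at most $c+o(1)$. Thus $\psi_A(\lm)=\psi_{\hat A}(\lm)\le c$.

\emph{Step 4.} Fix $k$. We have $\hat M_k\subset G\oplus\operatorname{span}\{e_1,\dots,e_m\}$ for some $m$ and some finite-dimensional $G$ with $L\subset G\subset\dom$. By Step~1, choose successively unit vectors $z_1,\dots,z_m\in\dom$ with $|a[z_j]-\lm_j|<1/k$, such that $z_j$ satisfies \eqref{eq:orth} for $G+\operatorname{span}\{z_i:i<j\}$. The map $J$ that fixes $G$ and sends $e_j$ to $z_j$ is an isometry into $H$, and
\[
|a[Jx,Jy]-\hat a[x,y]|\le\|x\|\,\|y\|/k.
\]
So $M_k:=J\hat M_k$ satisfies $\psi_{a_{M_k}}\ge\psi_{A_k}-1/k$.
\end{proof}

Let $U$ be the set of points at which $\psi_T$ has a positive local minimum. By Lemma~\ref{lem:plateau}, $\psi_T$ equals its global maximum at every such point. So $U$ is open. If $U\ne\emptyset$, we call this maximum $\eps_*$.

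\begin{prop}\label{prop:all}
Let $L\subset\dom$ have finite dimension and let $\delta>0$.
\begin{enumerate}[label=\rm\roman*),leftmargin=*]
\item There is a finite-dimensional $M$ with $L\subset M\subset\dom$ and $\psi_{t_M}(z)>\psi_T(z)-\delta$ for $|z|\le1/\delta$.
\item If $Y\subset U$ is compact, one can achieve in addition that $\psi_{t_M}>\eps_*$ on $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P^\circ$ be the orthogonal projection onto $L^\perp$, and let $T^\circ:=P^\circ TP^\circ$ on $\dom(T)$. Since $L\subset\dom(T)\cap\dom(T^*)$, we have $T=T^\circ+K$ with $K$ bounded and of finite rank. So $T^\circ$ is closed, $\dom$ is a core for $T^\circ$ and $T^{\circ*}$, and both operators vanish on $L$.

i) We may replace $T$ by $\alpha T+\beta$ with $|\alpha|=1$. By Proposition~\ref{prop:sect} and Lemma~\ref{lem:mod}~ii), it suffices to find $L$-admissible forms $d_k$ with the following property: $t+d_k$ has a closed sectorial closure, and the associated operators $A_k$ satisfy $\liminf\psi_{A_k}\ge\psi_T$. The closed convex cone $C$ either contains no line, or it is a line, a half-plane or $\C$.

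\emph{First case: $C$ contains no line.} After a rotation, $\re c>0$ for all non-zero $c\in C$. By compactness, $\re w/|w|$ then has a positive lower bound over all sufficiently large $w\in W$. So $T$ is sectorial, and it is m-sectorial by \eqref{eq:W}. Take $d_k=0$.

\emph{Second case: $C=\C$.} Put $A_k=(T^\circ)^{[k]}+K$. This operator is bounded. The form $d_k$ of $(T^\circ)^{[k]}-T^\circ$ vanishes if one argument lies in $L$, so it is admissible. Now apply \eqref{eq:gap}.

\emph{Third case: $C$ is a line.} We may assume that $C=\R$, so that $W$ lies in a horizontal strip. Then $T^\circ=S+\mathrm iB$, where $B$ is bounded and selfadjoint and $S$ is symmetric on $\dom$. Since $\dom$ is a core for both $S$ and $S^*$, the operator $S$ is selfadjoint. It vanishes on $L$. Put $A_k=S^{[k]}+\mathrm iB+K$. The form $d_k$ of $S^{[k]}-S$ is Hermitian and admissible, and \eqref{eq:gap} applies.

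\emph{Fourth case: $C$ is a half-plane.} We may assume that $C=W=\{\re z\ge0\}$. Then $S:=T^\circ$ and $S^*$ are accretive, hence m-accretive. With $\tau=1/k$ put
\[
d_k[x,y]=\tau\langle Sx,Sy\rangle,
\]
a least-squares stabilisation in the spirit of \cite{HFH}. This form is non-negative and admissible. The form $t+d_k$ is closed and sectorial on $\dom(T)$ with core $\dom$. Its operator is $A_k=S_\tau+K$, where $S_\tau:=(1+\tau S^*)S$ is m-accretive.

Given $f,g\in H$, put
\[
x=(S_\tau+1)^{-1}f,\quad h=f-x,\quad y=(S^*+1)^{-1}g,\quad v=(1+\tau S)^{-1}y.
\]
Then $\|h\|\le2\|f\|$ and $Sx=(1+\tau S^*)^{-1}h$. Consequently
\begin{gather*}
\langle x-(S+1)^{-1}f,g\rangle=\langle Sx-h,y\rangle=\langle h,v-y\rangle,\\
\|y-v\|^2=\tau\re\langle Sv,y-v\rangle\le\tau\re\langle v,S^*y\rangle\le2\tau\|g\|^2.
\end{gather*}
Thus $\|(S_\tau+1)^{-1}-(S+1)^{-1}\|\le3\sqrt\tau$, and \eqref{eq:gap} applies once more.

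ii) Let $U\ne\emptyset$. Then $\psi_T$ is bounded, so $W=\C$ by \eqref{eq:W}, and $C=\C$. For $\eta>0$ consider
\[
T_\eta:=T+\eta T^\circ=(1+\eta)T-\eta K.
\]
It shares the core $\dom$ with its adjoint, and $\psi_{T_\eta}\to\psi_T$ locally uniformly as $\eta\to0$. We claim that $\psi_{T_\eta}>\eps_*$ on $Y$ for all small $\eta$.

Otherwise there are $\eta_k\to0$, points $\lm_k\to\lm$ in $Y$ and unit vectors $x_k$ with $\|(T_{\eta_k}-\lm_k)x_k\|\le\eps_*+\eta_k^2$. For large $k$ the point $\mu_k=\lm_k/(1+\eta_k)$ lies in $U$, so
\begin{equation}\label{eq:crit}
(1+\eta_k)\eps_*\le(1+\eta_k)\|(T-\mu_k)x_k\|\le\eps_*+\eta_k^2+\eta_k\|Kx_k\|.
\end{equation}
Hence $\|(T-\lm)x_k\|\to\eps_*$, and Lemma~\ref{lem:plateau} gives $x_k\wto0$. But then \eqref{eq:crit} yields $\eps_*\le\eta_k+\|Kx_k\|\to0$, which is absurd.

Fix a small $\eta$ and apply i) to $T_\eta$, with a sufficiently small constant in place of $\delta$. We obtain a compression of $T_\eta$ that satisfies both required strict inequalities. The form of $\eta T^\circ$ is $L$-admissible, so Lemma~\ref{lem:mod}~ii) gives a compression of $T$ that satisfies them too.
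\end{proof}

\subsection{Proof of the Galerkin convergence result}

\begin{proof}[Proof of Theorem~\ref{thm:gal}]
i) For a unit vector $x\in H_n$, both $\|(T_n-\lm)x\|$ and $\|(T_n^*-\ov\lm)x\|$ are at least $|t[x]-\lm|$. So $\gamma\ge\dist(\cdot,W_e(T))$, and Theorem~\ref{thm:pseudo}~i) gives the first claim. In particular $\Sigma_*\subset W_e(T)$.

Let $\lm\in\sigma(T)\setminus W_e(T)$. There is a finite-dimensional $G$ such that $\lm$ is not in the closure $W_G$ of $\{t[x]:x\in\dom\cap G^\perp,\,\|x\|=1\}$. Otherwise, letting $G$ increase to $H$ would give $\lm\in W_e(T)$. The set $W_G$ is convex, and it contains $W_e(T)$ by the proof of Lemma~\ref{lem:mod}. After a rotation and a shift, $W_G\subset\{\re z\ge0\}$ and $\re\lm<0$. By \eqref{eq:Pi}, $\re z$ is bounded below on $W$. So the open left half-plane meets $\varrho(T)$ by \eqref{eq:W}, and it is disjoint from $\Sigma_*$. By Theorem~\ref{thm:spec}~ii) it lies in a component of type (a). Hence $\lm$ is approximated.

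ii) Choose $(f_n)$ dense in $\dom$ for the norm $\|f\|+\|Tf\|+\|T^*f\|$. Choose $(\xi_j)$ dense in $X':=X\cup(\sigma(T)\cap W_e(T))$, and compact sets $Y_n\subset U$ whose interiors increase to $U$.

We construct $H_n$ inductively. Let $L$ be spanned by $f_1,\dots,f_n$ and the subspaces already constructed. Let $M_n$ be given by Proposition~\ref{prop:all} with $\delta=1/n$ and $Y=Y_n$. Applying Lemma~\ref{lem:mod}~i) $n$ times, we obtain $H_n\supset M_n$ with
\[
T_n=t_{M_n}\oplus D_n,\qquad D_n=\diag(\xi_{n,1},\dots,\xi_{n,n}),\quad|\xi_{n,j}-\xi_j|<1/n.
\]
If $X'=\emptyset$, we take $H_n=M_n$. Both $(M_n)$ and $(H_n)$ are Galerkin sequences. By Proposition~\ref{prop:all} and Theorem~\ref{thm:pseudo}~i), $\psi_{t_{M_n}}\to\psi_T$. Also $\psi_{D_n}\to\dist(\cdot,X')$. Since $\psi_T\le\dist(\cdot,\sigma(T))$, we get
\[
\psi_{T_n}\to\psi:=\min\{\psi_T,\dist(\cdot,X)\}.
\]

It follows that $\limsup\sigma(T_n)\subset\{\psi=0\}=\sigma(T)\cup X$. Conversely, the points of $X'$ are approximated by eigenvalues of $D_n$, and those of $\sigma(T)\setminus W_e(T)$ are approximated by i). So $\sigma(T_n)\to\sigma(T)\cup X$.

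Finally, let $\eps>0$. The lower limit of $\ov{\sigma_\eps(T_n)}$ contains
\[
\ov{\{\psi<\eps\}}=\ov{\sigma_\eps(T)}\cup\{\dist(\cdot,X)\le\eps\}.
\]
Let $\lm$ lie outside this set. Then $\dist(\lm,X')>\eps$. Moreover, either $\psi_T(\lm)>\eps$, or $\lm\in U$ and $\eps=\eps_*$. In both cases $\psi_{t_{M_n}}$ and $\psi_{D_n}$ exceed $\eps$ on a fixed neighbourhood of $\lm$ for all large $n$. Hence $\lm\notin\limsup\ov{\sigma_\eps(T_n)}$.
\end{proof}

\end{document}
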